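\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Oq}{\mathrm{O}(q)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the Chern-Weil theorem for\\ Haefliger-singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacDonald and McMillan proved that an adapted geometry on a Haefliger-singular foliation yields smooth Chern-Weil forms representing its Gel'fand-Fuks classes, and that such foliations account, up to homotopy, for all smooth Haefliger structures on manifolds of dimension at least the codimension. We give short proofs of both theorems. Once frames are replaced by their inverses, sections of the Haefliger bundle modulo $\Oq$ can be averaged with a partition of unity. Averaging produces the universal characteristic map and adapted geometries, and it reduces the Chern-Weil theorem to two second-order Taylor expansions. The homotopy theorem follows from the same average and Baire's theorem in a finite-dimensional ball.
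\end{abstract}

\section{Introduction}

In this paper we reprove the two main theorems of MacDonald and McMillan \cite{MM} by elementary means. We take definitions from \cite{MM}, but no results. Apart from textbook material, the only result used in the proofs is the classical homomorphism from $WO_q$ to the Gel'fand-Fuks complex, which is needed to state the first theorem.

\medskip\noindent\textbf{Characteristic classes and Haefliger structures:}
Following the discovery of the Godbillon-Vey class \cite{GV}, Bott \cite{Bott} associated to a regular foliation of codimension $q$ a homomorphism from a finite-dimensional algebra $WO_q$ to differential forms, built from connections on the normal bundle. Bott and Haefliger \cite{BH} related it to the cohomology of formal vector fields computed by Gel'fand and Fuks \cite{GF}. The resulting classes come from a classifying space $B\Gamma_q$, and so they are defined for the following more general objects \cite{H1,H2}.

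\begin{defn}
A smooth \textbf{Haefliger cocycle} of codimension $q$ on a manifold $M$ is given by an open cover $\{U_\alpha\}$, smooth maps $f_\alpha\colon U_\alpha\to\R^q$, and germs of diffeomorphisms
\[
\gamma_{\alpha\beta}(x)\colon(\R^q,f_\beta(x))\to(\R^q,f_\alpha(x)),\qquad x\in U_\alpha\cap U_\beta,
\]
satisfying $\gamma_{\alpha\beta}\gamma_{\beta\zeta}=\gamma_{\alpha\zeta}$. For $x$ near any given point, the $\gamma_{\alpha\beta}(x)$ must be germs of a single local diffeomorphism. Two cocycles define the same \textbf{Haefliger structure} $\FF$ if both are part of a larger cocycle.

The \textbf{regular set} $\tilde M$ is the open set where the $f_\alpha$ are submersions. If it is dense, $\FF$ is a \textbf{Haefliger-singular foliation}. A smooth map $g\colon M\to(N,\FF')$ is \textbf{Haefliger-singular} if $g^*\FF'$ is. A \textbf{concordance} is a Haefliger structure on $M\times\R$; it joins its restrictions to $t=0$ and $t=1$.
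\end{defn}

These are the smooth $\Gamma_q$-structures of \cite[Section 3]{MM}, where $\Gamma_q$ is the \'etale groupoid of germs of diffeomorphisms of $\R^q$.

\medskip\noindent\textbf{The theorems:}
Let $\eps$ be a metric and $\nabla$ a torsion-free Bott connection on the normal bundle over $\tilde M$. Let $\nabla_\eps$ be the metric connection induced by $\nabla$, and put $\nabla^t=t\nabla+(1-t)\nabla_\eps$. The Chern-Weil forms on $\tilde M$ are
\begin{equation}\label{forms}
\lambda_{\eps,\nabla}(c_i)=\Tr(R_\nabla^{\,i}),\qquad
\lambda_{\eps,\nabla}(h_j)=j\int_0^1\Tr\big((\nabla-\nabla_\eps)\wedge R_{\nabla^t}^{\,j-1}\big)\,dt,
\end{equation}
for $1\le i,j\le q$ with $j$ odd. The pair $(\eps,\nabla)$ is an \emph{adapted geometry} if the $2$-jet of its exponential map extends across the singular set (Definition \ref{adapted}). Write $u$ for the universal characteristic map (Section \ref{universal}).

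\begin{thm}[{\cite[Theorems 1.3 and 5.2]{MM}}]\label{A}
Let $(\eps,\nabla)$ be an adapted geometry on a Haefliger-singular foliation $(M,\FF)$ of codimension $q$. The forms \eqref{forms} extend uniquely to smooth forms on $M$, and define a homomorphism of differential graded algebras $\lambda_{\eps,\nabla}\colon WO_q\to\Omega^*(M)$. For every classifying map $\eta\colon M\to B\Gamma_q$ of $\FF$, the map induced by $\lambda_{\eps,\nabla}$ on cohomology is $\eta^*\circ u$.
\end{thm}

Let $\HH^q_{man}$ be the category of Haefliger structures on manifolds of dimension at least $q$, and let $\mathscr F^q_{sing}$ be the category of Haefliger-singular foliations with adapted geometry. In each, a morphism is a smooth map under which the data on the domain are the pullback of the data on the codomain.

\begin{thm}[{\cite[Theorems 1.4, 5.4 and 5.6]{MM}}]\label{B}
Every Haefliger-singular foliation has an adapted geometry. Adapted geometries pull back along Haefliger-singular maps $g$, with $\lambda_{g^*\eps,g^*\nabla}=g^*\lambda_{\eps,\nabla}$. Moreover, $\mathscr F^q_{sing}\to\HH^q_{man}$ is a homotopy equivalence, in the following sense.
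\begin{enumerate}[label=\textup{(\alph*)}]
\item Every object of $\HH^q_{man}$ is concordant to a Haefliger-singular foliation, with the same characteristic classes.
\item Every morphism of $\HH^q_{man}$ deforms, along concordances of its domain and codomain, to a morphism of $\mathscr F^q_{sing}$. If the codomain is already Haefliger-singular, it can be kept fixed and given any adapted geometry.
\item A concordance between Haefliger-singular foliations, or a homotopy between Haefliger-singular maps, can be replaced by a Haefliger-singular one with the same ends.
\end{enumerate}
\end{thm}

Statements (a) and (b) are what homotopy equivalence means in \cite{MM}. We add the corresponding injectivity statement (c), since it comes from the same proof.

\medskip\noindent\textbf{What is simplified:}
In \cite{MM}, the comparison with $u$ rests on a diffeological classification theorem and on a section of the universal Haefliger bundle modulo $\Oq$. That section is built simplex by simplex from iterated contractions, using an equivariant exponential map for an infinite jet group. The regular case is then treated first. Theorem \ref{B} is proved there with stratified jet transversality and a category argument in $C^\infty(M,N)$.

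Our starting point is that a change of chart acts on a frame by postcomposition, which is nonlinear, but on its inverse by precomposition, which is linear. Modulo $\Oq$, the inverse frames at a point therefore form a convex set. Existence, lifting and homotopy of sections all follow by taking convex combinations. Theorem \ref{A} then needs neither the regular case, nor the classification theorem, nor a pullback from Haefliger's graph. For Theorem \ref{B} we perturb by affine maps, and no transversality theorem is used.

\medskip\noindent\textbf{Earlier work:}
The theorems, and the plan of comparing characteristic maps on the Haefliger bundle, are due to \cite{MM}. The affine nature of formal coordinates modulo the linear group is familiar in formal geometry \cite{Kon,CF}; here we apply it to Haefliger cocycles. Averaging connections over a classifying space goes back to Dupont \cite{Dup} and Mostow \cite{Mos}, and other explicit treatments of the universal classes are given in \cite{CM,AC}. The link between $2$-frames and torsion-free connections is classical \cite{Kob}, and Lemmas \ref{geodesic} and \ref{taylor} are coordinate versions of facts recorded in \cite[Propositions 4.2 and 2.4]{MM}. Proposition \ref{graph} is Haefliger's graph construction \cite{H1}, in the form that is often taken as the definition of a Haefliger structure \cite{Mei}. Perturbing within a finite-dimensional family is a standard device of transversality theory.

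\medskip\noindent\textbf{Outline of paper:}
Section \ref{background} fixes definitions. Section \ref{convexity} proves convexity and constructs $u$. Section \ref{expansions} contains the two Taylor expansions, and Section \ref{proofs} proves the theorems.

\section{Background}\label{background}

Manifolds are Hausdorff, second countable and without boundary. All maps and sections are smooth. We abbreviate ``differential graded algebra'' to DGA.

\subsection{The algebra $WO_q$ and formal vector fields}

Let $\af_q$ be the Lie algebra of formal vector fields $\xi=\xi^i(y)\,\partial/\partial y^i$ on $\R^q$. Its continuous cochain algebra $A^*(\af_q)$ is the exterior algebra on the Taylor coefficients of $\xi$, with $dc(\xi,\xi')=-c([\xi,\xi'])$ on generators. The basic subalgebra $A^*(\af_q)_{\Oq}$ consists of the $\Oq$-invariant cochains annihilated by contraction with $\mathfrak{so}(q)$. Let $\delta$ be the matrix of $1$-cochains
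\[
\delta^i_j(\xi)=-\partial_j\xi^i(0).
\]

The DGA $WO_q$ is the free graded-commutative algebra on $c_1,\dots,c_q$ and $h_j$ ($j\le q$ odd), modulo the monomials in the $c_i$ of degree above $2q$. Here $\deg c_i=2i$, $\deg h_j=2j-1$, $dc_i=0$ and $dh_j=c_j$.

Let $a$ be a $q\times q$ matrix of degree-one elements in a graded-commutative DGA, with antisymmetric part $a_o$ and symmetric part $a_s$. Put $a_t=a_o+ta_s$ and $R_t=da_t+a_t\wedge a_t$, and define
\begin{equation}\label{polys}
c_i(a)=\Tr(R_1^{\,i}),\qquad h_j(a)=j\int_0^1\Tr(a_s\wedge R_t^{\,j-1})\,dt .
\end{equation}
These expressions are polynomials in the entries of $a$ and $da$, so DGA homomorphisms preserve them.

\begin{thm}[\cite{GF,BH,Gue}]
The assignments $c_i\mapsto c_i(\delta)$ and $h_j\mapsto h_j(\delta)$ define a DGA homomorphism $\iota\colon WO_q\to A^*(\af_q)_{\Oq}$, which is an isomorphism on cohomology.
\end{thm}

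We use only that $\iota$ is a DGA homomorphism. The truncation holds because the entries of $d\delta+\delta\wedge\delta$ lie in the ideal generated by the $q$ cochains $\xi\mapsto\xi^k(0)$, and $dh_j(\delta)=c_j(\delta)$ is the usual transgression formula. Writing $\Delta=d\delta+\delta\wedge\delta$, one has $R_t=t\Delta_s+\Delta_o+(t^2-1)\delta_s^2$, so $\iota$ is the map used in \cite{MM}.

\subsection{Haefliger bundles and tautological forms}

Let $\FF$ be any Haefliger structure on $M$. Its normal bundle $\nu$ is defined over all of $M$. It has trivialisations $\tau_\alpha(x)\colon\R^q\to\nu_x$ related by $\tau_\beta=\tau_\alpha\circ D\gamma_{\alpha\beta}$. The maps $\tau_\alpha\circ df_\alpha$ glue to a map $\theta\colon TM\to\nu$.

For $1\le k\le\infty$, a point of the \emph{Haefliger bundle} $\Fr_k(\FF)$ over $x\in U_\alpha$ is the $k$-jet of a diffeomorphism
\[
z_\alpha\colon(\R^q,f_\alpha(x))\to(\R^q,0),
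\]
subject to the change of chart $z_\beta=z_\alpha\circ\gamma_{\alpha\beta}(x)$. The frames of \cite{MM} are the inverses of these jets. The group $\Oq$ acts by $z\mapsto Qz$. We write $s$ for the variable on the source of $z_\alpha$, and expand jets in powers of
\[
w=s-f_\alpha(x).
\]
A section is smooth when its Taylor coefficients are smooth functions of $x$.

Given a local section $z$ of $\Fr_\infty(\FF)$, let $d_xz$ be its derivative in $x$ with $s$ held fixed; in particular $d_xw=-df_\alpha$. The \emph{tautological form} is the $\af_q$-valued $1$-form\footnote{In terms of frames $z^{-1}$, this is the negative of $\frac{d}{dt}\big|_0\,z_0\circ z_t^{-1}$. The sign is the one for which $c\mapsto c(\omega)$ is a cochain map when $\af_q$ has the usual bracket of vector fields.}
\[
\omega=(d_xz)\circ z^{-1}.
\]
It is independent of the chart, because $\gamma_{\alpha\beta}$ is locally one diffeomorphism that does not depend on $x$. Applying $d_x$ to the identity $d_xz=\omega\circ z$ gives $d\omega^i+\omega^j\wedge\partial_j\omega^i=0$, that is, $d\omega(X,Y)=-[\omega(X),\omega(Y)]$. Hence $c\mapsto c(\omega)$ is a DGA homomorphism on $A^*(\af_q)$.

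Replacing $z$ by $Qz$, for an $\Oq$-valued function $Q$, replaces $\omega$ by $Q_*\omega+(dQ\,Q^{-1})y$. This leaves $c(\omega)$ unchanged when $c$ is basic. A section $\sigma$ of $\Fr_\infty(\FF)/\Oq$ thus defines, through its local lifts, a DGA homomorphism
\[
\chi_\sigma\colon A^*(\af_q)_{\Oq}\to\Omega^*(M),\qquad c\mapsto c(\omega).
\]
These constructions are unchanged when charts are added to the cocycle, and they commute with pullback by any smooth map $g$. In particular, $\chi_{g^*\sigma}=g^*\chi_\sigma$.

\subsection{Bott connections and adapted geometries}

Over $\tilde M$, the kernel of $\theta$ is the tangent bundle $T\FF$ of the leaves, and $\theta$ identifies $T\tilde M/T\FF$ with $\nu$. A connection $\nabla$ on $\nu|_{\tilde M}$ is a \emph{Bott connection} if $\nabla_X\theta(Y)=\theta([X,Y])$ whenever $X$ is tangent to the leaves. It is \emph{torsion-free} if $\nabla_X\theta(Y)-\nabla_Y\theta(X)=\theta([X,Y])$ for all $X,Y$.

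Let $\eps$ be a metric on $\nu|_{\tilde M}$, and let $a$ be the matrix of $\nabla$ in an orthonormal frame. By definition $\nabla_\eps$ has matrix $a_o$. The forms \eqref{forms} are therefore $c_i(a)$ and $h_j(a)$.

Suppose $\nabla$ is a torsion-free Bott connection. Split $T\tilde M=\nu\oplus T\FF$, and let $\exp$ be the exponential map of the direct sum of $\nabla$ with any connection on $T\FF$. For an orthonormal frame $e\colon\R^q\to\nu_x$, the $2$-jet of $(f_\alpha\circ\exp_x\circ\, e)^{-1}$ is a point of $\Fr_2(\FF)$. Its class modulo $\Oq$ does not depend on $e$. This defines a section $\sigma_{\eps,\nabla}$ of $\Fr_2(\FF)/\Oq$ over $\tilde M$.

\begin{defn}[{\cite[Definition 5.1]{MM}}]\label{adapted}
The pair $(\eps,\nabla)$ is an \textbf{adapted geometry} on the Haefliger-singular foliation $\FF$ if $\sigma_{\eps,\nabla}$ extends to a smooth section over $M$.
\end{defn}

\section{Convexity and the universal characteristic map}\label{convexity}

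\subsection{Averaging sections}

Let $\FF$ be any Haefliger structure on $M$.

\begin{defn}
A \textbf{linearisation} of order $k$ at $x\in U_\alpha$ is the $k$-jet of a map $\varphi_\alpha\colon(\R^q,f_\alpha(x))\to(\nu_x,0)$ with derivative $\tau_\alpha(x)$, subject to the change of chart $\varphi_\beta=\varphi_\alpha\circ\gamma_{\alpha\beta}(x)$.
\end{defn}

For $k\geq2$, a linearisation has an expansion
\begin{equation}\label{expansion}
\varphi_\alpha=\tau_\alpha\big(w+\tfrac12S_\alpha(w,w)+\cdots\big),
\end{equation}
where $S_\alpha\colon\R^q\times\R^q\to\R^q$ is symmetric and bilinear.

\begin{lemma}\label{convex}
Sections of $\Fr_k(\FF)/\Oq$ are the same as pairs $(\eps,\varphi)$ of a metric on $\nu$ and a smooth field of linearisations of order $k$. Such pairs are closed under convex combinations with smooth, locally finite coefficients, and these combinations commute with truncation of jets.
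\end{lemma}

\begin{proof}
A point $z$ of $\Fr_k(\FF)$ over $x$ factors uniquely as $z=b\circ\varphi$, where $\varphi$ is a linearisation and $b=Dz_\alpha\circ\tau_\alpha^{-1}$ is a linear isomorphism $\nu_x\to\R^q$, independent of $\alpha$. The $\Oq$-action fixes $\varphi$, and the orbit of $b$ is the set of isometries for the metric $\eps=b^*\langle\cdot,\cdot\rangle$. Smooth metrics have smooth local orthonormal frames, so smooth sections correspond to smooth pairs.

Metrics form a convex set. The change of chart $\varphi_\alpha\mapsto\varphi_\alpha\circ\gamma_{\alpha\beta}(x)$ and the truncation of jets are linear, and the condition $D\varphi_\alpha=\tau_\alpha$ is affine.
\end{proof}

Fix a locally finite partition of unity $\{\rho_\alpha\}$ with $\supp\rho_\alpha\subset U_\alpha$.

\begin{prop}\label{sections}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The bundle $\Fr_\infty(\FF)/\Oq$ has a section.
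\item Every section of $\Fr_2(\FF)/\Oq$ lifts to a section of $\Fr_\infty(\FF)/\Oq$.
\item The map $\chi(\FF)$ induced by $\chi_\sigma$ on cohomology is independent of $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Over $U_\alpha$, the jet $z_\alpha=w$ defines a section $(\eps^\alpha,\varphi^\alpha)$. Take $\sum_\alpha\rho_\alpha(\eps^\alpha,\varphi^\alpha)$.

(2) Lift over each $U_\alpha$ by setting the higher terms of \eqref{expansion} to zero, and average these lifts with the $\rho_\alpha$.

(3) Choose $r\colon\R\to[0,1]$ with $r(t)=0$ for $t\le0$ and $r(t)=1$ for $t\ge1$. Given $\sigma_0$ and $\sigma_1$, form the section $\sigma=(1-r(t))\sigma_0+r(t)\sigma_1$ for the pullback of $\FF$ to $M\times\R$. Then $\chi_\sigma$ restricts to $\chi_{\sigma_0}$ and $\chi_{\sigma_1}$ at $t=0$ and $t=1$. Homotopy invariance of de Rham cohomology finishes the proof.
\end{proof}

It follows that $\chi(g^*\FF)=g^*\chi(\FF)$ for every smooth map $g$. In particular, $\chi(\FF)$ is a concordance invariant.

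\subsection{The classifying space}\label{universal}

We use the same smooth model of $B\Gamma_q$ as \cite{Mos,MM}, written in join coordinates. A point consists of a finitely supported sequence $t_0,t_1,\ldots\ge0$ with sum $1$, together with germs $\gamma_{mn}\in\Gamma_q$, given when $t_mt_n>0$, that satisfy $\gamma_{lm}\gamma_{mn}=\gamma_{ln}$. A map from a manifold into $B\Gamma_q$ is smooth if each $t_n$ is smooth along it and the $\gamma_{mn}$ form a Haefliger cocycle on the open sets $\{t_n>0\}$. It is a \emph{classifying map} for the structure defined by this cocycle. Every $\FF$ has one: choose a countable cocycle and put $\eta=(\rho_n,\gamma_{mn})$.

A \emph{plot} is a smooth map from an open subset of a Euclidean space. A differential form on $B\Gamma_q$, or a section of its Haefliger bundle modulo $\Oq$, is a family of such objects on the domains of all plots, compatible with smooth reparametrisation.

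The proof of Proposition \ref{sections} applies to all plots at once, since averaging and the de Rham homotopy operator commute with reparametrisation. All it needs is a partition of unity on $B\Gamma_q$ (compare \cite[p.~273]{Mos}). Take a smooth $\kappa\geq0$ that is positive exactly on $(0,\infty)$, and put
\[
\tilde\rho_n=\kappa\big(t_n-2^{-n-2}\big)\,\kappa\Big(\tfrac12-\sum_{m<n}t_m\Big).
\]
At each point there is a least $n$ with $t_n>2^{-n-2}$, and $\tilde\rho_n>0$ for this $n$. Near each point some finite sum $\sum_{m<n_0}t_m$ exceeds $\frac12$, so $\tilde\rho_n=0$ there for all $n\ge n_0$. Also $\supp\tilde\rho_n\subset\{t_n>0\}$. Thus $\rho_n=\tilde\rho_n/\sum_m\tilde\rho_m$ is the required partition.

Hence there is a section $\sigma$ over $B\Gamma_q$, and the map induced by $\chi_\sigma$ on cohomology does not depend on it. This map is the \emph{universal characteristic map} $u$ of \cite[Definition 3.8]{MM}. If $\eta$ classifies $\FF$, then $\eta^*\chi_\sigma=\chi_{\eta^*\sigma}$, and therefore
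\begin{equation}\label{pullback}
\eta^*\circ u=\chi(\FF).
\end{equation}
We regard both sides as maps on $H^*(WO_q)$ by composing with $\iota$.

\section{Connections and Haefliger bundles}\label{expansions}

Both lemmas of this section concern connections on $\nu$ of the local form
\begin{equation}\label{connection}
\nabla(\tau_\alpha v)=\tau_\alpha\big(dv+S_\alpha(df_\alpha,v)\big),
\end{equation}
where $v$ is an $\R^q$-valued function and $S_\alpha$ is a smooth field of symmetric bilinear maps. We drop the index $\alpha$ in the proofs.

\begin{lemma}\label{geodesic}
A connection on $\nu|_{\tilde M}$ is a torsion-free Bott connection if and only if it has the form \eqref{connection} on each $U_\alpha\cap\tilde M$. In that case
\[
\sigma_{\eps,\nabla}=(\eps,\varphi),\qquad \varphi_\alpha=\tau_\alpha\big(w+\tfrac12S_\alpha(w,w)\big).
\]
Consequently, when $\tilde M$ is dense, $(\eps,\nabla)$ is adapted if and only if $\eps$ extends to a metric on $\nu$ over $M$ and each $S_\alpha$ extends smoothly to $U_\alpha$.
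\end{lemma}

\begin{proof}
Write $\nabla(\tau v)=\tau(dv+Av)$. Since $\theta(Y)=\tau(Yf)$,
\[
\nabla_X\theta(Y)-\theta([X,Y])=\tau\big(Y(Xf)+A(X)\,Yf\big).
\]
As $df$ is onto, $\nabla$ is a Bott connection exactly when $A$ vanishes on $\ker df$. This says that $A=S(df,\cdot)$ for a unique smooth bilinear $S$. The torsion is then $\tau\big(S(Xf,Yf)-S(Yf,Xf)\big)$, which vanishes exactly when $S$ is symmetric.

Let $x(t)=\exp_x(t\,\tau v)$ and $\ell(t)=f(x(t))$. The affine connection is a direct sum, so the normal component $\theta(\dot x)=\tau\dot\ell$ of the velocity is $\nabla$-parallel. Thus $\ddot\ell=-S(\dot\ell,\dot\ell)$ and $\dot\ell(0)=v$, which gives
\[
f(\exp_x\tau v)=f(x)+v-\tfrac12S(v,v)+O(|v|^3).
\]
Inverting, $v=w+\frac12S(w,w)+O(|w|^3)$. So $(f\circ\exp_x\circ\,e)^{-1}$ has $2$-jet $e^{-1}\circ\varphi$, as claimed.

The last statement follows from Lemma \ref{convex}, because extensions of a section in different charts agree on overlaps by density.
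\end{proof}

The next lemma holds for any Haefliger structure, at singular points as well as regular ones.

\begin{lemma}\label{taylor}
Let $z=b\circ\varphi$ be a local section of $\Fr_\infty(\FF)$, with $\varphi$ expanded as in \eqref{expansion}. Then $\delta(\omega)$ is the matrix of the connection \eqref{connection} in the frame $b^{-1}$.
\end{lemma}

\begin{proof}
Put $B=b\tau$ and $A=S(df,\cdot)$. Then $z=B\big(w+\frac12S(w,w)\big)+O(w^3)$ and $d_xw=-df$, so
\[
d_xz=-B\,df+(dB-BA)\,w+O(w^2).
\]
Substituting $w=B^{-1}y+O(y^2)$ gives
\[
\omega=-B\,df+(dB\,B^{-1}-BAB^{-1})\,y+O(y^2).
\]
Hence $\delta(\omega)=BAB^{-1}+B\,d(B^{-1})$. This is the matrix of $d+A$ in the frame $\tau B^{-1}=b^{-1}$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{The Chern-Weil map}

\begin{proof}[Proof of Theorem \ref{A}]
Extend $\sigma_{\eps,\nabla}$ over $M$, and use Proposition \ref{sections}(2) to lift it to a section $\sigma$ of $\Fr_\infty(\FF)/\Oq$. Then
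\[
\chi_\sigma\circ\iota\colon WO_q\to\Omega^*(M)
\]
is a DGA homomorphism. By \eqref{pullback}, it induces $\eta^*\circ u$ on cohomology.

Over $\tilde M$, Lemmas \ref{geodesic} and \ref{taylor} show that, for a local lift of $\sigma$, the matrix $\delta(\omega)$ is the matrix $a$ of $\nabla$ in an $\eps$-orthonormal frame. Since DGA homomorphisms preserve the expressions \eqref{polys}, $\chi_\sigma\circ\iota$ sends $c_i$ to $c_i(a)$ and $h_j$ to $h_j(a)$ there. These are the forms \eqref{forms}. So they extend smoothly to $M$, and the extensions are unique because $\tilde M$ is dense.
\end{proof}

\subsection{Existence and functoriality}\label{existence}

\begin{proof}[Proof of the first two assertions of Theorem \ref{B}]
Take a section $(\eps,\varphi)$ of $\Fr_\infty(\FF)/\Oq$. By Lemma \ref{taylor}, the connections \eqref{connection} that it defines in different charts have the same matrix $\delta(\omega)$ in the same frame $b^{-1}$. They therefore define one connection $\nabla$ on $\nu$. By Lemma \ref{geodesic}, $(\eps,\nabla)$ restricts over $\tilde M$ to an adapted geometry.

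Now let $(\eps,\nabla)$ be any adapted geometry, and let $g$ be a Haefliger-singular map into $(M,\FF)$. The regular set of $g^*\FF$ is mapped into $\tilde M$. In the charts $f_\alpha\circ g$, the connection $g^*\nabla$ has the form \eqref{connection} with coefficients $S_\alpha\circ g$. These and $g^*\eps$ extend by pulling back the extensions of $S_\alpha$ and $\eps$. So $(g^*\eps,g^*\nabla)$ is adapted, by Lemma \ref{geodesic}. The identity $\lambda_{g^*\eps,g^*\nabla}=g^*\lambda_{\eps,\nabla}$ is clear from \eqref{forms} on the regular set, and holds everywhere by density.
\end{proof}

\subsection{Deforming general Haefliger structures}

We first perturb maps. To perturb structures, we then express them as pullbacks of regular foliations.

\begin{prop}\label{perturb}
Let $(N,\FF')$ be a Haefliger-singular foliation, let $\dim M\ge q$, and let $g\colon M\to N$ be smooth. Let $C\subset M$ be a closed set, possibly empty, on whose interior $g$ is Haefliger-singular. Then $g$ is homotopic relative to $C$ to a Haefliger-singular map.
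\end{prop}

\begin{proof}
Embed $M$ in $\R^m$ and $N$ in $\R^n$, and let $\pi\colon W\to N$ be the projection of an open tubular neighbourhood. Since $\pi$ is a submersion, $\pi^*\FF'$ has dense regular set. Let $P$ be an open ball about $0$ in the space of affine maps $\R^m\to\R^n$. Choose a smooth function $\mu\ge0$ on $M$ that vanishes exactly on $C$ and is so small that
\[
g_p=g+\mu\,p
\]
takes values in $W$ for all $p\in P$.

Fix $x\notin C$. Because $\mu(x)\ne0$, the map $p\mapsto(g_p(x),d_xg_p)$ is the restriction to $P$ of an affine surjection onto $\R^n\times\Hom(T_xM,\R^n)$. It is therefore continuous and open. Consider the pairs $(y,L)$ in $W\times\Hom(T_xM,\R^n)$ for which $d_y(f'_\alpha\circ\pi)\circ L$ is onto, where $f'_\alpha$ is a chart of $\FF'$ near $\pi(y)$. They form an open set. This set is dense, since regular points $y$ are dense and $\dim M\ge q$. Hence $x$ is a regular point of $(\pi g_p)^*\FF'$ for an open dense set of $p\in P$.

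By Baire's theorem, a single $p$ works for all $x$ in a countable dense subset of $M\setminus C$. On $C$ we have $\pi g_p=g$. So the regular set of $(\pi g_p)^*\FF'$ is dense in $M\setminus C$ and in the interior of $C$, hence in $M$. The homotopy is $\pi g_{r(t)p}$, with $r$ as in the proof of Proposition \ref{sections}.
\end{proof}

\begin{prop}[Haefliger's graph]\label{graph}
Every Haefliger structure $\FF$ on $M$ is the pullback, by the zero section, of a regular foliation $\GG$ on a neighbourhood of the zero section of $\nu$.
\end{prop}

\begin{proof}
The average in Proposition \ref{sections}(1) makes sense for germs as well as jets. In the chart $\alpha$ it reads
\[
\Phi_\alpha(x,s)=\sum_\beta\rho_\beta(x)\,\tau_\beta(x)\big(\gamma_{\beta\alpha}(x)(s)-f_\beta(x)\big)\in\nu_x .
\]
Near $x_0\in U_\alpha$ the sum is finite and each $\gamma_{\beta\alpha}$ is a fixed diffeomorphism. So $\Phi_\alpha$ is a smooth map into $\nu$ near $(x_0,f_\alpha(x_0))$. It sends $(x,f_\alpha(x))$ to $0_x$, with $s$-derivative $\tau_\alpha(x)$. By the inverse function theorem, it has a local inverse $\nu_x\ni v\mapsto(x,F_\alpha(v))$, where $F_\alpha$ is a submersion and $F_\alpha(0_x)=f_\alpha(x)$. Since $\Phi_\beta(x,s)=\Phi_\alpha(x,\gamma_{\alpha\beta}(x)(s))$, we have
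\begin{equation}\label{germs}
F_\alpha=\gamma_{\alpha\beta}(x)\circ F_\beta\quad\text{as germs at }0_x .
\end{equation}

Cover the zero section by a locally finite family of open sets $V_i\subset\nu$, each with closure inside the domain of one such submersion $F_i$. Let $G$ consist of the points $v\in\bigcup_iV_i$ near which all the $F_i$ with $v\in\overline{V_i}$ define the same foliation. Then $G$ is open by local finiteness, and contains the zero section by \eqref{germs}. The $F_i|_{V_i\cap G}$ define a regular foliation $\GG$ on $G$. By \eqref{germs}, its charts and transition germs restrict along the zero section to those of $\FF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(a)--(c)}]
(a) Apply Proposition \ref{perturb} to the zero section $M\to(G,\GG)$, and pull $\GG$ back by the homotopy. The characteristic classes do not change, since $\chi$ is a concordance invariant.

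(b) Let $g\colon(M,\FF)\to(N,\FF')$ be a morphism. By (a), there is a concordance $\mathcal C$ from $\FF'$ to a Haefliger-singular foliation $\FF'_1$; take it constant if $\FF'$ is already Haefliger-singular. By Proposition \ref{perturb}, there is a homotopy $g_t$ from $g$ to a Haefliger-singular map $g_1\colon M\to(N,\FF'_1)$. Pull $\mathcal C$ back by $(x,t)\mapsto(g_t(x),t)$. The result is a concordance from $\FF$ to $g_1^*\FF_1'$, along which every $g_t$ is a morphism. Give $\FF_1'$ any adapted geometry and $g_1^*\FF_1'$ its pullback, as in Section \ref{existence}.

(c) Reparametrise by $r$, so that the concordance or homotopy is constant in $t$ on each half of $C=M\times(\R\setminus(0,1))$. Apply Proposition \ref{perturb}, relative to $C$, to the homotopy itself, or to the zero section into the graph of the concordance.
\end{proof}

\section{Discussion}

\noindent\textbf{Arbitrary singular sets:}
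Section \ref{convexity} and Lemma \ref{taylor} make no assumption on the regular set. Let $\FF$ be any smooth Haefliger structure, on a manifold of any dimension. Let $\eps^\alpha$ and $\nabla^\alpha$ be the metric and flat connection for which $\tau_\alpha$ is orthonormal and parallel. The section in Proposition \ref{sections}(1) gives
\[
\eps=\sum_\alpha\rho_\alpha\eps^\alpha,\qquad\nabla=\sum_\alpha\rho_\alpha\nabla^\alpha,
\]
because $S_\alpha$ depends affinely on $\varphi$. By Lemma \ref{taylor}, the forms \eqref{forms} of this pair define $\chi_\sigma\circ\iota$ on all of $M$. The characteristic classes can thus be computed from the cocycle without first deforming it.

\medskip\noindent\textbf{Other models of the characteristic map:}
Consider any assignment of maps $H^*(WO_q)\to H^*(M;\R)$ to smooth Haefliger structures that commutes with pullback and agrees with Bott's Chern-Weil map on regular foliations. Haefliger's topological characteristic map is an example \cite{Bott}. By Theorem \ref{A}, so is $\chi$, and by Proposition \ref{graph} any two such assignments coincide. The conclusion of Theorem \ref{A} therefore does not depend on the smooth model chosen for $B\Gamma_q$.

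\end{document}
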